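\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Ten Bits Simulate a Qutrit, and Three Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical cost of transmitting a three-level quantum system. Alice knows a qutrit state, Bob knows a measurement, and they share randomness. After one message from Alice, Bob must output an outcome with exactly the quantum probabilities. For a qubit the worst-case cost is two bits. For a qutrit it was only recently shown to be finite, and the known bounds were $3$ and $357$ bits.

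We improve both. We give an exact protocol with $971$ messages, hence $10$ bits, for all states and all measurements, and we prove that every exact protocol needs at least $10$ messages, hence $4$ bits. The protocol combines an explicit formula for the Born rule as an integral over small balls of states with a rejection step that is never repeated.
\end{abstract}

\section{Introduction}
A quantum state is specified by continuous parameters, yet a measurement reveals very little about them. One way to quantify what the state carries is to ask how long a classical message must be in order to replace it. The answer depends on whether the length is bounded on average or in every run. It also depends sharply on the dimension of the system.

\subparagraph{Exact simulation.}
Alice is given a density matrix $\rho$ on $\C^d$. Bob is given a measurement (POVM), that is, finitely many positive semidefinite matrices $E_j$ with $\sum_jE_j=I$. They share a random variable that is independent of both inputs, and they may also use private randomness. Alice sends one of $M$ messages, and Bob must then output $j$ with probability exactly $\tr(\rho E_j)$. The cost of the protocol is $\lceil\log_2M\rceil$ bits.

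\subparagraph{The previous results.}
For $d=2$, Toner and Bacon~\cite{TB} gave a two-bit protocol for projective measurements. Renner, Tavakoli, and Quintino~\cite{RTQ} extended this to all POVMs and proved that four messages are necessary. In higher dimensions, exact simulation is possible with a finite \emph{expected} number of bits~\cite{MBCC,CSB}, but the existence of worst-case bounds remained open for a long time.

Recently, de Gois, Santos, and Vieira~\cite{GSV} proved that no finite $M$ suffices for $d\ge4$, and that $357$ bits suffice for $d=3$. The qutrit is therefore the only system whose worst-case cost is unknown. The best lower bound that we know of is $M\ge5$, due to Schl\"osser and Kleinmann~\cite{SK}. These results leave open whether a qutrit costs one bit more than a qubit or hundreds of bits more.

\subparagraph{Our results.}
We rule out both possibilities. The least number $M_3$ of messages that simulates a qutrit satisfies
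\[
10\le M_3\le971 .
\]
Thus the cost is between $4$ and $10$ bits (Theorems~\ref{thm:upper} and~\ref{thm:lower}). We do not determine its exact value. The upper bound also applies to all Bell correlations in which the receiver holds a qutrit. The lower bound uses non-projective measurements.

As in the work of Degorre, Laplante, and Roland on qubits~\cite{DLR}, we treat simulation as a distributed sampling problem. We show that it suffices for Bob to obtain a random small ball containing Alice's state. The required distribution of this ball depends on both inputs, so neither party can sample it alone. However, the factor that depends on Bob's input lies in a narrow range. This allows Alice to send at most two candidate balls, from which Bob picks one.

\section{Exact Sampling with Bounded Messages}\label{sec:tools}
This section contains two general sampling lemmas. We call the object that Alice's message identifies a \emph{hint}. For a measure $\nu$ and a function $k\ge0$, we write $k\nu$ for the measure with density $k$ with respect to $\nu$.

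The first lemma is rejection sampling from a shared list, a method used by Steiner~\cite{St}, with the list cut to a fixed length. Alice will go through several lists in turn. She is \emph{undecided} until she selects an entry.

\begin{lemma}\label{lem:list}
Let $\nu$ be a measure on hints of total mass at most $Z$, independent of the inputs. For each input $\psi$ of Alice, let $k_\psi$ be a measurable function with values in $[0,1]$ and $\int k_\psi\,d\nu=m>0$. Suppose that Alice is undecided with probability $x>m$, and let
\[
n\ge\frac Zm\,\ln\frac{x}{x-m}.
\]
Using a fresh shared list of $n$ hints, Alice can select a hint with subprobability law exactly $k_\psi\nu$, and remain undecided with probability $x-m$.
\end{lemma}
\begin{proof}
Draw the entries independently from $\nu$, normalized. Alice marks each entry $\eta$ independently with probability $k_\psi(\eta)$. Some entry is marked with probability $s\ge1-e^{-nm/Z}\ge m/x$. Given this event, the first marked entry has law $k_\psi\nu/m$. If Alice is undecided and there is a marked entry, she selects the first one with probability $m/(xs)\le1$.
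\end{proof}

The second lemma lets Bob reweight Alice's distribution. He tests one candidate and, if he rejects it, takes a backup that is always acceptable. A single trial with a safe backup is also used by Afshani and Phillips~\cite{AP} to obtain worst-case bounds for range sampling, at the price of a small distortion. In our setting Alice knows the total probability of rejection, so she can cancel the distortion exactly.

\begin{lemma}\label{lem:backup}
Let $\mu$ be a measure and $\kappa$ a probability measure on the same space. Let $0\le\lo\le W\le\hi$ be $\mu$-integrable functions with $\lo<\hi$ and $\int W\,d\mu=1$. Put $\beta=\int\hi\,d\mu-1$, and assume that $\beta\kappa\le\lo\,\mu$. Consider a hint that is either
\begin{itemize}
\item a pair $(\xi,\xi')$, with subprobability law $\bigl((\hi-\lo)\mu\bigr)\otimes\kappa$, or
\item a single point, with subprobability law $\lo\,\mu-\beta\kappa$.
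\end{itemize}
These laws have total mass one. Given such a hint and knowing only $\lo$, $W$ and $\hi$, Bob can produce a point with law exactly $W\mu$.
\end{lemma}
\begin{proof}
The total mass is $\int\hi\,d\mu-\beta=1$. If Bob receives a single point, he keeps it. From a pair, he keeps $\xi$ with probability $(W(\xi)-\lo(\xi))/(\hi(\xi)-\lo(\xi))$, and otherwise he keeps $\xi'$.

First components contribute $(W-\lo)\mu$. Since pairs have a product law, second components contribute $\bigl(\int(\hi-W)\,d\mu\bigr)\kappa=\beta\kappa$. Adding the single points gives $W\mu$.
\end{proof}

The law of the hint does not involve $W$, and Bob's rule does not involve $\mu$ or $\kappa$. Hence $W$ may depend on Bob's input while $\mu$ and $\kappa$ depend on Alice's.

\section{Simulating a Qutrit}
\subsection{Preliminaries}
Alice can sample a pure state from the spectral decomposition of $\rho$. Bob can split each $E_j$ into rank-one matrices and merge the outcomes afterwards. We may therefore assume that Alice has a unit vector $\psi\in\C^3$ and that $E_j=w_j\varphi_j\varphi_j^*$, with $w_j>0$ and unit vectors $\varphi_j$. For every unit vector $\lambda$,
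\begin{equation}\label{eq:povm}
\sum_jw_j=3,\qquad\sum_jw_j|\ip{\varphi_j}{\lambda}|^2=1 .
\end{equation}

Unit vectors up to phase form the space $\CP$, on which the angle $\arccos|\ip\lambda\psi|$ is a metric. We write $d\lambda$ for the unitarily invariant probability measure. The \emph{cap} with center $\lambda$ and \emph{size} $r$ is
\[
K(\lambda,r)=\{\psi:1-|\ip\lambda\psi|^2\le r\}.
\]
It is the ball of angular radius $\theta_r=\arcsin\sqrt r$. The squared moduli of the coordinates of a uniform unit vector are uniform on the simplex, so this cap has measure $r^2$.

We scale the Fubini--Study Riemannian metric so that distance is twice the angle. For a fixed unit vector $v$, the function $y(\lambda)=|\ip v\lambda|^2$ then satisfies the standard identities
\begin{equation}\label{eq:fs}
|\nabla y|^2=y(1-y),\qquad\Delta y=1-3y .
\end{equation}

Throughout this section, $a=1/6$. We need an explicit covering by caps of this size.

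\begin{lemma}\label{lem:cover}
$\CP$ is covered by $201$ caps of size $a$.
\end{lemma}
\begin{proof}
Take all vectors whose moduli are a permutation of one of the patterns
\[
(1,0,0),\quad(1,1,0),\quad(2,1,0),\quad(1,1,1),\quad(2,1,1),
\]
and whose phases are sixth roots of unity. After normalization and up to global phase, these give $3+18+36+36+108=201$ centers. Scale a nonzero vector $\psi$ so that the maximum of $|\ip c\psi|$ over the centers $c$ is $1$. We must show that $\|\psi\|^2\le6/5$. By symmetry, assume that its moduli satisfy $x_1\ge x_2\ge x_3$.

Fix a pattern $b$. The inner product of $\psi$ with a vector of this pattern is a sum of terms of moduli $b_ix_i$, and we may rotate each term by any multiple of $\pi/3$. If $b$ has two nonzero entries, we can make the two arguments differ by at most $\pi/6$. The sum then has modulus at least $\cos(\pi/12)\,b\cdot x$. If $b$ has three nonzero entries, choose a uniformly random direction in $\C$ and rotate each term as close to it as possible. Each angular error is uniform on $[-\pi/6,\pi/6]$, so its cosine has mean $3/\pi$. Some choice of phases therefore gives modulus at least $(3/\pi)\,b\cdot x$.

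All these moduli are at most $\|b\|$. Rounding upwards, we obtain
\begin{gather*}
x_1\le1,\qquad x_1+x_2\le1.465,\qquad2x_1+x_2\le2.315,\\
x_1+x_2+x_3\le1.814,\qquad2x_1+x_2+x_3\le2.566 .
\end{gather*}
Put $p=\max(x_1,0.752)$, and let $y\in\mathbb R^3$ have partial sums $p$, $\min(1.465,\,2.315-p)$ and $2.566-p$. These dominate the partial sums of $x$. Since $x$ is nonnegative and nonincreasing, summation by parts gives $\|x\|^2\le x\cdot y$, and hence $\|x\|\le\|y\|$. The vector $y$ lies on the polygonal path through
\[
(0.752,\,0.713,\,0.349),\qquad(0.85,\,0.615,\,0.251),\qquad(1,\,0.315,\,0.251).
\]
Each of these points has squared norm below $1.196$. By convexity, so does $y$.
\end{proof}

\subsection{The Born Rule as an Integral over Small Caps}
We identify a cap with its parameters $\xi=(\lambda,r)$, where $0<r\le a$. Let $\mu$ be the measure on caps obtained as the product of $d\lambda$ with the following measure on sizes: Lebesgue measure on $(0,a)$ plus an atom of mass one at $a$. Let $\mu_\psi$ be the restriction of $\mu$ to the caps that contain $\psi$.

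For $t\in[0,1]$, put $g_a(t)=\frac{85}2\max(t-a,0)$, and for $0<r<a$ put
\[
g_r(t)=\begin{cases}
0,&t\le r,\\
102-216r+24t,&r<t<a,\\
\frac{223}2-216r+12t,&t\ge a .
\end{cases}
\]
These functions are nonnegative. The next lemma plays the role that the Kochen--Specker model~\cite{KS} plays for qubits. Its proof is a form of Green's identity.

\begin{lemma}\label{lem:born}
For all unit vectors $\psi,\varphi\in\C^3$,
\[
\int g_r\bigl(|\ip\varphi\lambda|^2\bigr)\,d\mu_\psi(\lambda,r)=|\ip\varphi\psi|^2 .
\]
\end{lemma}
\begin{proof}
Write $\sigma=1-|\ip\psi\lambda|^2$ and $t=|\ip\varphi\lambda|^2$. Integrating over $r$ first, the left side becomes $\int G\,d\lambda$, where
\[
G=\mathbf 1_{\sigma\le a}\Bigl(g_a(t)+\int_\sigma^ag_r(t)\,dr\Bigr).
\]
We construct a vector field whose divergence is $2G$ away from $\psi$, and then compute its flux at $\psi$.

\medskip\noindent\textbf{Step 1: A potential.}
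Define $q(r)=r^2(1-r)$ and
\[
h(r)=(1-r)\bigl(1+4r-60r^2-6r^2\ln(6r)\bigr),\qquad
f(t)=\begin{cases}(6t-2)\ln(6t)+6t-1,&0<t\le a,\\0,&t>a.\end{cases}
\]
For $0<r\le\min(t,a)$ let
\[
u(r,t)=(t-r)h(r)+q(r)\bigl(f(t)-f(r)\bigr),
\]
and let $u=0$ for larger $r$. We use the operators
\[
Dv=\partial_r\bigl(r^{-1}\partial_rv\bigr),\qquad
Lv=t(1-t)\,\partial_t^2v+(1-3t)\,\partial_tv .
\]
With $\ell=\ln(6r)$, direct differentiation gives, for $0<r\le a$,
\begin{align*}
h'&=3-134r+186r^2-(12r-18r^2)\ell,&
Dh&=-3r^{-2}-12r^{-1}+204+18\ell,\\
f'&=6\ell+12-2r^{-1},&
D(qf)&=(24-48r)\ell-4r^{-1}+53-84r .
\end{align*}
In particular, $h(a)=f(a)=f'(a)=0$ and $h'(a)=-85/6$. These formulas also give
\[
Dh+\frac{3h}q=24,\qquad
-\frac{2h'}r+\frac{2rh}q-D(qf)=223-408r,\qquad
(L+3)f(t)=(19-24t)\mathbf 1_{t<a},
\]
the last for $t\ne a$. Since $Dq=-3$, for $0<r<\min(t,a)$ and $t\neq a$ we get
\begin{equation}\label{eq:wave}
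\begin{split}
Du-\frac{Lu}q
&=(t-r)\Bigl(Dh+\frac{3h}q\Bigr)-\frac{2h'}r+\frac{2rh}q-D(qf)-(L+3)f(t)\\
&=223-432r+24t-(19-24t)\mathbf 1_{t<a}\;=\;2g_r(t).
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2: The vector field.}
Put $b=\min(t,a)$. On the region $0<\sigma<b$, define
\[
B(\sigma,t)=\int_\sigma^b\frac{u_t(r,t)}{q(r)}\,dr,\qquad
V=-\frac{u(\sigma,t)}{q(\sigma)}\,\nabla\sigma-B(\sigma,t)\,\nabla t .
\]
Set $B=0$ and $V=0$ when $\sigma\ge b$. Subscripts on $u$ denote partial derivatives, taken from inside the region.

Both $u$ and $B$ vanish at $\sigma=b$, and $f$ is continuously differentiable at $a$. Hence $V$ is Lipschitz on $\{\sigma\ge\delta\}$ for each $\delta>0$. The sets $\{\sigma=t\}$, $\{\sigma=a\}$ and $\{t=a\}$ are zero sets of nonzero Hermitian forms, so they have measure zero and may be ignored in computing $\dv V$.

The two terms of $\dv V$ that involve $\nabla\sigma\cdot\nabla t$ cancel, because $\partial_\sigma B=-u_t/q$. By~\eqref{eq:fs}, we have $|\nabla\sigma|^2=\sigma(1-\sigma)$ and $\Delta\sigma=2-3\sigma$. On $0<\sigma<b$ it follows that
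\begin{align*}
\dv V
&=-\frac{u_r(\sigma,t)}\sigma-t(1-t)\,\partial_tB-(1-3t)B\\
&=\int_\sigma^b\Bigl(Du-\frac{Lu}q\Bigr)dr-\frac{u_r(b,t)+\mathbf 1_{t<a}\,u_t(b,t)}b .
\end{align*}
If $t<a$, the last numerator is the derivative of $u(t,t)\equiv0$, so it vanishes. If $t>a$, it equals $(t-a)h'(a)$, so the last term contributes $85(t-a)=2g_a(t)$. Together with~\eqref{eq:wave}, this gives $\dv V=2G$ on the region. Both sides vanish when $\sigma>b$.

\medskip\noindent\textbf{Step 3: The flux.}
The random variable $\sigma$ has density $2\sigma$. The divergence theorem on $\{\sigma>\delta\}$ and the coarea formula give
\[
\int_{\sigma>\delta}G\,d\lambda
=-\delta\,\E\bigl[V\cdot\nabla\sigma\mid\sigma=\delta\bigr]
=\E\bigl[u(\delta,t)+\delta B\,\nabla t\cdot\nabla\sigma\mid\sigma=\delta\bigr].
\]
The derivative $u_t=h(r)+q(r)f'(t)$ is bounded for $0<r\le b$, so $\delta B=O(1)$. Also $|\nabla t\cdot\nabla\sigma|\le\sqrt\delta$, and $u(\delta,t)=t+O(\delta)$ uniformly in $t$. As $\delta\to0$, the sphere $\{\sigma=\delta\}$ shrinks to $\psi$, so the right side tends to $|\ip\varphi\psi|^2$. Since $G$ is bounded, the left side tends to $\int G\,d\lambda$.
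\end{proof}

Now fix Bob's measurement. For a cap $\xi=(\lambda,r)$, let $t_j=|\ip{\varphi_j}\lambda|^2$ and define the \emph{weight}
\[
W(\xi)=\sum_jw_j\,g_r(t_j).
\]

\begin{lemma}\label{lem:weight}
For every measurement, $\lo(r)\le W(\lambda,r)\le\hi(r)$, where
\[
\lo(a)=\tfrac{85}4,\quad\hi(a)=\tfrac{425}{12},\qquad\text{and}\qquad
\lo(r)=105(1-3r),\quad\hi(r)=\tfrac{693}2-648r\quad\text{for }r<a.
\]
\end{lemma}
\begin{proof}
For all $t\in[0,1]$ we have $\frac{85}2(t-a)\le g_a(t)\le\frac{85}2\cdot\frac56\,t$. For $r<a$, we claim that
\[
105(t-r)\le g_r(t)\le\tfrac{223}2-216r+12t .
\]
The upper bound is immediate on each of the three pieces, and so is the lower bound for $t\le r$. For $r<t<a$, the difference $g_r(t)-105(t-r)$ equals $102-111r-81t>0$. For $t\ge a$, it equals $\frac{223}2-111r-93t\ge93(1-t)\ge0$. Now substitute $t=t_j$, multiply by $w_j$, and sum using~\eqref{eq:povm}.
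\end{proof}

\begin{corollary}\label{cor:reduce}
$W\mu_\psi$ is a probability measure. If Bob holds a cap $\xi$ with this law and outputs $j$ with probability $w_jg_r(t_j)/W(\xi)$, then the simulation is exact.
\end{corollary}
\begin{proof}
The rule is well defined because $W\ge\lo>0$. By Lemma~\ref{lem:born}, $\int w_jg_r(t_j)\,d\mu_\psi=w_j|\ip{\varphi_j}\psi|^2$, which is the required probability of $j$. Summing over $j$ gives $\int W\,d\mu_\psi=1$.
\end{proof}

\subsection{Worst-Case Communication with Exact Probabilities}
\subparagraph{Overview.}
It remains to give Bob a cap with law $W\mu_\psi$. We first use Lemma~\ref{lem:backup} to replace this task by one that depends only on $\psi$. Alice then carries out that task with four shared lists. If she selects nothing from them, she uses a randomly rotated copy of the covering in Lemma~\ref{lem:cover}, which cannot fail.

\subsubsection{The Law of the Hint}
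Let $\kappa$ be the measure $36\,d\lambda$ on caps of size $a$, and let $\kappa_\psi$ be its restriction to the caps that contain $\psi$. Since $a^2=1/36$, this restriction is a probability measure. It will be the law of the backup.

Put $N=5184$, so that $\int_0^ar^2\,dr=8/N$ and $\int_0^ar^3\,dr=1/N$. The function $\hi-\lo$ equals $\frac{483}2-333r$ for $r<a$, and $\frac{85}6$ for $r=a$. Hence
\begin{align*}
\int_{r<a}(\hi-\lo)\,d\mu_\psi&=\frac{1599}N,&
\int_{r=a}(\hi-\lo)\,d\mu_\psi&=\frac{2040}N,\\
\int_{r<a}\lo\,d\mu_\psi&=\frac{525}N,&
\int_{r=a}\lo\,d\mu_\psi&=\frac{3060}N .
\end{align*}
These masses sum to $7224/N$, so $\beta=2040/N$ in Lemma~\ref{lem:backup}. On caps of size $a$ we have $\lo\,\mu_\psi=\frac{3060}N\kappa_\psi$, so the hypothesis $\beta\kappa_\psi\le\lo\,\mu_\psi$ holds. The hint required by that lemma has four parts:
\begin{enumerate}
\item pairs with law $\bigl(\mathbf 1_{r<a}(\hi-\lo)\mu_\psi\bigr)\otimes\kappa_\psi$, of mass $1599/N$;
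\item pairs with law $\bigl(\mathbf 1_{r=a}(\hi-\lo)\mu_\psi\bigr)\otimes\kappa_\psi$, of mass $2040/N$;
\item single caps with law $\mathbf 1_{r<a}\,\lo\,\mu_\psi$, of mass $525/N$;
\item single caps with law $\frac{1020}N\kappa_\psi$.
\end{enumerate}

\subsubsection{Delivering the Hint}
\begin{lemma}\label{lem:deliver}
There is a shared random list of $971$ hints from which Alice, for every $\psi$, can select one entry having the law above.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:list} once for each part, in order.

\medskip\noindent\textbf{Parts 1 and 2.}
Restrict $\bigl((\hi-\lo)\mu\bigr)\otimes\kappa$ to pairs of caps that intersect. Let $\nu$ be its portion with $r<a$ for part~1, and its portion with $r=a$ for part~2. Let $k_\psi$ indicate that both caps contain $\psi$. Then $k_\psi\nu$ is the required law.

Caps of sizes $r$ and $a$ intersect only if the angle between their centers is at most $\theta_r+\theta_a<\pi/2$. For a fixed first cap, the admissible second caps therefore have $\kappa$-mass at most
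\[
36\sin^4(\theta_r+\theta_a)=\bigl(\sqrt{5r}+\sqrt{1-r}\bigr)^4\le4(1+4r)^2 .
\]
For part~1 we can thus take
\[
Z=\int_0^a4\bigl(\tfrac{483}2-333r\bigr)(1+4r)^2\,dr
=4\int_0^a\bigl(\tfrac{483}2+1599r+1200r^2-5328r^3\bigr)dr<253.2,
\]
and for part~2 we can take $Z=\frac{85}6\cdot\frac{100}9$.

\medskip\noindent\textbf{Part 3.}
Take $\nu=\mathbf 1_{r<a}\,\lo\,\mu$, which has mass $Z=105/8$. Let $k_\psi$ indicate that the cap contains $\psi$.

\medskip\noindent\textbf{Part 4.}
Alice is now undecided with probability $x=1020/N$. As a last resort, the parties share the $201$ caps of Lemma~\ref{lem:cover}, all rotated by one independent Haar-random unitary. Consider the first of these caps that contains $\psi$. Each rotated center is uniform, so the center of this cap has a density $p_\psi\le201$ with respect to $d\lambda$. The density vanishes unless $\psi\in K(\lambda,a)$.

Before turning to the covering, Alice applies Lemma~\ref{lem:list} with
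\[
\nu=x\kappa,\qquad
k_\psi(\lambda)=\mathbf 1_{\psi\in K(\lambda,a)}-\frac{p_\psi(\lambda)}{201}\in[0,1].
\]
Here $Z=36x$ and $m=\frac{165}{201}x$. She remains undecided with probability $\frac{36}{201}x$, and in that case she selects the first covering cap that contains $\psi$. The two contributions have total density
\[
36x\,k_\psi+\tfrac{36}{201}x\,p_\psi=36x\,\mathbf 1_{\psi\in K(\lambda,a)}
\]
with respect to $d\lambda$. This is exactly $x\kappa_\psi$.

\medskip\noindent\textbf{The lengths of the lists.}
The following values of $n$ satisfy the condition of Lemma~\ref{lem:list}.
\[
\begin{array}{c|c|c|c|c}
\text{part}&Z/m\text{ at most}&x/(x-m)&\ln\bigl(x/(x-m)\bigr)\text{ at most}&n\\\hline
1&821&5184/3585&0.369&303\\
2&400&3585/1545&0.842&337\\
3&129.6&1545/1020&0.416&54\\
4&44&201/36&1.720&76
\end{array}
\]
Including the covering, there are $303+337+54+76+201=971$ entries. Their joint distribution depends on neither input.
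\end{proof}

\subparagraph{Final bound.}
Alice selects a hint by Lemma~\ref{lem:deliver} and sends its position in the list. By Lemmas~\ref{lem:backup} and~\ref{lem:weight}, Bob extracts from it a cap with law $W\mu_\psi$. He then chooses his outcome as in Corollary~\ref{cor:reduce}. This proves the following.

\begin{theorem}\label{thm:upper}
There is a one-way protocol with shared randomness and $971$ messages that, for every qutrit state $\rho$ and every finite POVM $(E_j)$, outputs $j$ with probability exactly $\tr(\rho E_j)$. In particular, $10$ bits suffice in the worst case.
\end{theorem}

The standard reduction from entanglement to communication (see~\cite{TB}) gives the same bound for Bell correlations.

\begin{corollary}
For every $n$ and every state on $\C^n\otimes\C^3$, the joint outcomes of arbitrary local POVMs can be simulated exactly with shared randomness and $10$ bits, sent to the party that holds the qutrit.
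\end{corollary}
\begin{proof}
The sender samples her own outcome from its marginal distribution. She then applies Theorem~\ref{thm:upper} to the state of the qutrit conditioned on that outcome.
\end{proof}

\section{Lower Bound for Exact Simulation}
In this section we show that three bits are not enough. We allow any protocol of the kind defined in the introduction, and we use only the fact that outcomes of quantum probability zero must have probability zero.

\subparagraph{The main obstruction.}
Fix the shared randomness, and consider the states for which Alice may send a given message. On receiving it, Bob needs, for every measurement, an outcome that is orthogonal to none of these states. Montina~\cite{Mo} obtained lower bounds by limiting the measure of such sets of states, using that they contain no orthogonal pair. With general POVMs we can confine each set to an ellipsoid.

\begin{lemma}\label{lem:ellipsoid}
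Let $H\ne0$ be a Hermitian $3\times3$ matrix with $\tr H\ge0$. The states $\psi$ for which $H$ is negative semidefinite on $\psi^\perp$ lie in a closed set that either has measure less than $1/9$ or is a cap of size $1/3$.
\end{lemma}
\begin{proof}
We may assume that such a state exists. Then $H$ has exactly one positive eigenvalue. After scaling and a unitary change of basis, $H=\mathrm{diag}(1,-x,-y)$ with $x,y\ge0$ and $x+y\le1$.

Let $\psi$ be any such state. If $x=0$, testing $H$ on the vector $(\bar\psi_2,-\bar\psi_1,0)\in\psi^\perp$ gives $\psi_2=0$, which defines a closed set of measure zero. The case $y=0$ is symmetric, so assume $x,y>0$.

We have $\psi_1\ne0$, since otherwise $(1,0,0)\in\psi^\perp$. Rescale $\psi$ to $(1,z_2,z_3)$ and put $Q=|z_2|^2/x+|z_3|^2/y$. The vector $\varphi=(Q,-z_2/x,-z_3/y)$ is orthogonal to $\psi$, and $\varphi^*H\varphi=Q^2-Q$. Hence $Q\le1$, so $\psi$ lies in the closed set
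\[
|\psi_2|^2/x+|\psi_3|^2/y\le|\psi_1|^2 .
\]
For a uniform state, the numbers $|\psi_i|^2$ are proportional to independent standard exponential variables $X_i$. The measure of this set is therefore
\[
\E\,e^{-X_2/x-X_3/y}=\frac x{1+x}\cdot\frac y{1+y}.
\]
This is strictly increasing in $x$ and in $y$, and it equals $xy/(2+xy)$ when $x+y=1$. Thus it is at most $1/9$, with equality only for $x=y=1/2$. In that case the set is the cap $\{|\psi_1|^2\ge2/3\}$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every one-way protocol with shared randomness that exactly simulates all qutrit states and all finite POVMs uses at least $10$ messages, and hence at least $4$ bits.
\end{theorem}
\begin{proof}
Suppose that there is a protocol with nine messages, some of which may be unused. Let $\Psi\subset\CP$ be the countable dense set of states that have a representative in $\mathbb Q(i)^3$. For each finite subset of $\Psi$ that is the set of directions of some rank-one POVM, fix one such POVM.

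There are countably many triples consisting of a state in $\Psi$, one of the fixed POVMs, and an outcome orthogonal to that state. For each triple, the outcome has conditional probability zero for almost every value of the shared randomness. Fix a value for which this holds for all triples.

Let $C_m$ be the set of states in $\Psi$ on which Alice now sends $m$ with positive probability. The sets $C_1,\dots,C_9$ cover $\Psi$. Let $F_m$ be the set of $\varphi\in\Psi$ that are orthogonal to some member of $C_m$. The identity matrix is not in the convex cone generated by $\{\varphi\varphi^*:\varphi\in F_m\}$. Otherwise one of the fixed POVMs would have all its directions in $F_m$, and on receiving $m$ Bob could output none of its outcomes.

By the separating hyperplane theorem, there is a Hermitian matrix $H_m\ne0$ with $\tr H_m\ge0$ and $\varphi^*H_m\varphi\le0$ for all $\varphi\in F_m$. For $\psi\in\Psi$, the elements of $\Psi$ are dense among the states orthogonal to $\psi$. Hence $H_m$ is negative semidefinite on $\psi^\perp$ for every $\psi\in C_m$.

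Lemma~\ref{lem:ellipsoid} now gives nine closed sets of measure at most $1/9$ that cover $\Psi$, and therefore cover $\CP$. All nine must then be caps of size $1/3$, and their pairwise intersections must have measure zero. Their centers $c_1,\dots,c_9$ are consequently at angle at least $2\theta_{1/3}$ from each other. Since $\cos(2\theta_{1/3})=1/3$, we get $|\ip{c_i}{c_j}|^2\le1/9$ for $i\ne j$. The $3\times3$ matrix $S=\sum_ic_ic_i^*$ then satisfies
\[
27=\frac{(\tr S)^2}3\le\tr S^2=\sum_{i,j}|\ip{c_i}{c_j}|^2\le9+\frac{72}9=17,
\]
a contradiction.
\end{proof}

\end{document}
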